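\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\rmG}{\mathrm G}
\newcommand{\rmF}{\mathrm F}
\newcommand{\rmH}{\mathrm H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
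\DeclareMathOperator{\height}{ht}

\begin{document}

\title{Resolution of singularities by ideals of socle type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quasi-projective Cohen-Macaulay variety of characteristic zero can be desingularized by successively blowing up Cohen-Macaulay ideals $I$ which locally satisfy $Q\subseteq I\subseteq Q:\sqrt Q$ and $I^2=QI$, where $Q$ is generated by a regular sequence. All the intermediate varieties, associated graded rings, and fiber cones are Cohen-Macaulay. Centers of height one cannot be avoided, even for rational singularities.
\end{abstract}

\maketitle

\section{Introduction}

We shall show that singularities in characteristic zero can be resolved by blowing up ideals which exceed a complete intersection by at most its socle.

\begin{thm}\label{main}
Let $X$ be a reduced equidimensional Cohen-Macaulay scheme, which is either quasi-projective over a field of characteristic zero or the spectrum of a complete local ring containing $\QQ$. Let $\cJ\subseteq\cO_X$ be an ideal with nowhere dense zero set. Then there is a sequence
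$$X_n\to X_{n-1}\to\cdots\to X_0=X,$$
in which $X_{i+1}$ is the blow-up of $X_i$ along an ideal $\cI_i$, with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $X_n$ is regular and $\cJ\cO_{X_n}$ defines a divisor whose support has simple normal crossings.
\item[{\rm (2)}] Every $X_i$ is reduced and Cohen-Macaulay.
\item[{\rm (3)}] Let $x\in \mathrm V(\cI_i)$, $A=\cO_{X_i,x}$, and $I=\cI_{i,x}$. Then $A/I$ is Cohen-Macaulay, and there is an ideal $Q$ generated by a regular sequence of positive length such that
$$Q\subseteq I\subseteq Q:\sqrt Q,\qquad \sqrt Q\cdot I=\sqrt Q\cdot Q,\qquad I^2=QI.$$
\end{enumerate}
Consequently $\rmG(I)$ and $\rmF(I)$ are Cohen-Macaulay at every step, and so is $\cR(I)$ whenever $\height I\ge2$.
\end{thm}

Here, for an ideal $I$ in a local ring $(A,\m)$, the Rees algebra, the associated graded ring, and the fiber cone are
$$\cR(I)=A[IT],\qquad \rmG(I)=\cR(I)/I\cR(I),\qquad \rmF(I)=\cR(I)/\m\cR(I).$$
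An ideal in a Cohen-Macaulay local ring with the properties listed in (3) will be said to be \emph{of socle type}. An ideal sheaf is of socle type if its stalks along its zero set are. In the sequence we construct, each center is either locally a complete intersection or of height one. If $X$ is not Cohen-Macaulay, the same procedure works after preliminary blow-ups along ideals generated by subsystems of parameters (Theorem \ref{general}).

Theorem \ref{main} has its origin in the following result of A. Corso, C. Polini, and W. V. Vasconcelos.

\begin{thm}[\cite{CPV}, cf. \cite{CP}]\label{cpv}
Let $A$ be a Gorenstein local ring and $\p$ a prime ideal of height $g>0$ such that $A/\p$ is Cohen-Macaulay and $A_\p$ is not regular. Let $Q\subseteq\p$ be generated by a regular sequence of length $g$ and put $I=Q:\p$. Then $I^2=QI$ and $A/I$ is Cohen-Macaulay.
\end{thm}

This was followed by the work of C. Polini and B. Ulrich \cite{PU}, H.-J. Wang \cite{W}, and S. Goto, N. Matsuoka, and R. Takahashi \cite{GMT} on the quasi-socle ideals $Q:\m^q$. The motivation, as explained in \cite{GMT}, is that the blow-up of an equimultiple Cohen-Macaulay ideal of reduction number one is a step of desingularization which can be described explicitly. Those papers produce many such steps. We ask instead whether such steps are enough to desingularize.

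For curves this is classical. If $A$ is a singular reduced local ring of dimension one, the blow-up of $Q:\m$ is $\Spec(\m:\m)$, and repeating it is the normalization process of Grauert and Remmert \cite{GR}. For surfaces the model result is the following.

\begin{thm}[\cite{Ar, L1}]
Let $(A,\m)$ be a non-regular rational surface singularity over an algebraically closed field. Then $\m^2=Q\m$ for some parameter ideal $Q$, so that $\m=Q:\m$. The blow-up of $\m$ has only rational singularities, and finitely many blow-ups of singular points yield a regular surface.
\end{thm}

In general neither of these two procedures is available. The blow-up of a regular center may destroy the Cohen-Macaulay property, and so may normalization (Example \ref{fail}). The Macaulayfications of \cite{F, K, C, Mac} lead from arbitrary schemes to Cohen-Macaulay ones and end there. If one resolves in a single step by a high power of a suitable ideal, the associated graded ring is Cohen-Macaulay by Grauert-Riemenschneider vanishing (see \cite{L2}), but that ideal need not be equimultiple or have reduction number one. Theorem \ref{main} leads from a Cohen-Macaulay scheme to a regular one by steps of the simplest kind, without leaving the Cohen-Macaulay class.

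The outline of our proof is Jung's method: project onto a regular scheme, make the branch locus a divisor with normal crossings, normalize, and resolve the resulting toric singularities. See \cite{BP, P, PP, KKMS}, and see \cite{V} for the relation between finite projections and equimultiple centers. We use Hironaka's theorem on the base and do not give a new proof of it. What is new is the treatment of the normalization. After further blow-ups of the base, the covering algebra has a basis adapted simultaneously to all the rational powers of the branch divisor (Theorem \ref{diag}). This lets us reach the normalization through Cohen-Macaulay rings, by steps contained in the socle.

The theorem has three limitations. It is confined to characteristic zero. The resolution need not be an isomorphism over the regular locus of $X$. Finally, a center $I$ may be smaller than $Q:\sqrt Q$, and we do not know whether the links $Q:\p$ of prime ideals, together with complete intersections, would suffice.

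Section 2 contains the results on normalization. In Section 3 we treat toric singularities, prove Theorem \ref{main}, and deduce a factorization theorem for birational maps of Cohen-Macaulay varieties. The examples in Section 4 show that both kinds of centers are needed. In particular, there is a rational singularity which cannot be resolved by equimultiple Cohen-Macaulay ideals of height at least two and reduction number at most one.

All schemes are Noetherian and separated, and all ideal sheaves are coherent. A morphism is \emph{regular} if it is flat with geometrically regular fibers. We use the standard permanence properties of such morphisms (\cite[\S\S 23, 32]{M}) without further reference. A coherent sheaf is maximal Cohen-Macaulay if all its stalks are. The strict henselization of a local ring $A$ is written $A^{\mathrm{sh}}$.

\section{Preliminaries}

We first recall why ideals of socle type have good blow-up algebras.

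\begin{prop}\label{good}
Let $A$ be a Cohen-Macaulay local ring and $I\ne A$ an ideal such that $A/I$ is Cohen-Macaulay. Suppose that $I^2=QI$ for an ideal $Q\subseteq I$ generated by a regular sequence $a_1,\dots,a_g$ with $g>0$. Then $\rmG(I)$, $\rmF(I)$, and $\Proj\cR(I)$ are Cohen-Macaulay. If $g\geq2$, so is $\cR(I)$.
\end{prop}

\begin{proof}
By \cite{VV} the initial forms of $a_1,\dots,a_g$ form a regular sequence in $\rmG(I)$. The quotient by this sequence is $A/I\oplus I/Q$, which is a maximal Cohen-Macaulay $A/Q$-module by the depth lemma. So $\rmG(I)$ is Cohen-Macaulay, with $a$-invariant at most $1-g$. It follows that $A[IT,T^{-1}]$, and hence $\Proj\cR(I)$, is Cohen-Macaulay. The assertion on $\cR(I)$ follows from \cite{TI}, and that on $\rmF(I)$ is proved in \cite{S}.
\end{proof}

Ideals of socle type and height one arise as follows.

\begin{lem}\label{step}
Let $(A,\m)$ be a Cohen-Macaulay local ring and $B$ a ring between $A$ and its total ring of fractions, which is a maximal Cohen-Macaulay $A$-module. Let $a\in\m$ be a non-zerodivisor, put $\rr=\sqrt{aA}$, and suppose that $\rr B\subseteq A$. Then $I=aB$ is an ideal of socle type in $A$, and $\Proj\cR(I)=\Spec B$.
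\end{lem}

\begin{proof}
Since $B$ is integral over $A$, we have $\rr B\subseteq\sqrt{aB}\cap A=\rr$. Thus $I\subseteq\rr$. With $Q=aA$ we get $\rr I=a\rr=\rr Q$ and $I^2=a^2B=QI$. As $I\cong B$ is maximal Cohen-Macaulay and $\height I=1$, the ring $A/I$ is Cohen-Macaulay. Finally $\Proj\cR(I)=\Spec A[I/a]=\Spec B$, because $Q$ is a reduction of $I$.
\end{proof}

Let $Y$ be a reduced Cohen-Macaulay scheme whose normalization $\overline Y=\Spec\cB$ is finite over $Y$. Let $D$ be an effective Cartier divisor on $Y$ such that $Y\setminus D$ is normal, and fix an integer $q>0$. For $n\ge0$ we put
$$\cB_n=\{b\in\cB\mid b^q\in\cO_Y(-nD)\cB\},\qquad \cC_n=\cO_Y+\cB_n.$$
A section $b$ belongs to $\cB_n$ exactly when $q\,v(b)\geq n\,v(D)$ for the valuations $v$ of all the prime divisors of $\overline Y$. So $\cB_n$ is an ideal of $\cB$, we have $\cB_n\cB_{n'}\subseteq\cB_{n+n'}$, and $\cC_n$ is a subalgebra of $\cB$.

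Let $\cA_n\subseteq\cB$ be the subalgebra of those sections whose germs lie in $\cC_n$ at all points of $Y$ of codimension at most one. Thus $\cA_n/\cC_n$ is the largest coherent subsheaf of $\cB/\cC_n$ with support of codimension at least two.

\begin{prop}\label{chain}
Suppose that $q\ge v(D)$ for every $v$ as above and that every $\cA_n$ is a maximal Cohen-Macaulay $\cO_Y$-module. Then $\overline Y\to Y$ is a composite of finitely many blow-ups of Cohen-Macaulay schemes along ideals of socle type and height one.
\end{prop}

\begin{proof}
We have $\cB=\cA_0\supseteq\cA_1\supseteq\cdots$. Choose $c$ with $\cO_Y(-cD)\cB\subseteq\cO_Y$. Then $\cC_{cq}=\cO_Y$, and therefore $\cA_{cq}=\cO_Y$, because $Y$ satisfies $(S_2)$. By hypothesis each $\Spec\cA_{n+1}$ is a Cohen-Macaulay scheme, on which $\cA_n$ is a maximal Cohen-Macaulay sheaf.

Let $\rr$ be the radical of $\cO_Y(-D)\cA_{n+1}$ in $\cA_{n+1}$. A section $b$ of $\rr$ has $v(b)\ge1$ whenever $v(D)>0$, so $\rr\subseteq\cB_1$. Hence
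$$\rr\,\cC_n\subseteq\rr+\cB_{n+1}\subseteq\cA_{n+1}.$$
Membership in $\cA_{n+1}$ is tested in codimension at most one, where $\cA_n=\cC_n$. Therefore $\rr\cA_n\subseteq\cA_{n+1}$. By Lemma \ref{step} the ideal $\cO_Y(-D)\cA_n$ of $\cA_{n+1}$ is of socle type, and its blow-up is $\Spec\cA_n$.
\end{proof}

The next lemma is our means of checking the hypothesis on $\cA_n$.

\begin{lem}\label{check}
\begin{enumerate}
\item[{\rm (1)}] The formation of $\cB$, $\cB_n$, $\cC_n$, and $\cA_n$ commutes with pull-back along a regular morphism $Y'\to Y$.
\item[{\rm (2)}] Suppose that $Y$ is finite and flat over a regular factorial domain $S$ and that $\cC_n$ is a direct sum of $S$-modules of rank one. Then $\cA_n$ is $S$-free, and hence is a maximal Cohen-Macaulay $\cO_Y$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pull-back of $\overline Y$ is normal, so it is the normalization of $Y'$. Prime divisors of $\overline Y$ pull back to reduced divisors. This settles the cases of $\cB$, $\cB_n$, and $\cC_n$. The sheaf $\cA_n$ is characterized by two conditions: $\cA_n/\cC_n$ has support of codimension at least two, and $\cB/\cA_n$ has no associated point of codimension at least two. Both are preserved by a flat morphism with reduced fibers.

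(2) The map $Y\to\Spec S$ preserves the codimension of points, so $\cA_n$ is the reflexive hull of the $S$-module $\cC_n$. Reflexive $S$-modules of rank one are free.
\end{proof}

For the remainder of this section, $W$ is a regular integral scheme of finite type over a field of characteristic zero or over a complete local ring containing $\QQ$. By a \emph{cover} of $W$ we mean a finite morphism $X\to W$ such that $X$ is reduced and nonempty and each irreducible component of $X$ dominates $W$. Its generic fiber is the spectrum of an \'etale algebra $L$ over the function field $K$ of $W$. We put
$$e=\dim_KL,\qquad q=e!.$$

Let $W'\to W$ be the blow-up along a regular nowhere dense closed subscheme with ideal $\mathcal K$. The strict transform $X'$ of $X$ is the cover of $W'$ defined by the image of $\cO_X\otimes\cO_{W'}$ in $L$. It is also the blow-up of $X$ along $\mathcal K\cO_X$. If $x\in X$ lies over $w\in W$, then $\dim\cO_{X,x}=\dim\cO_{W,w}$ by going-down. So $\mathcal K\cO_X$ is generated, at each point of its zero set, by a subsystem of parameters. We call a composite of such blow-ups of $W$ a \emph{regular modification}.

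We shall use two classical theorems.

\begin{enumerate}
\item[(H)] (\cite[Main Theorem II]{H}; see also \cite{T}) For each nonzero ideal $\mathcal K\subseteq\cO_W$ there is a regular modification $W'\to W$ such that $\mathcal K\cO_{W'}$ defines a divisor whose support has simple normal crossings. Taking products, we may treat finitely many ideals at once.
\item[(A)] (Abhyankar's lemma, \cite[XIII, 5.2]{SGA}) Suppose that $W=\Spec R$ and that $X\to W$ is \'etale outside a divisor with simple normal crossings, whose components have equations $s_1,\dots,s_k$. Put $R'=R[t_1,\dots,t_k]/(t_i^q-s_i\mid 1\le i\le k)$. Then the integral closure $E$ of $R'$ in $L\otimes_RR'$ is finite and \'etale over $R'$.
\end{enumerate}

In (A) the ring $R'$ is graded by $(\ZZ/q\ZZ)^k$, and its part of degree zero is $R$. The ring $E$ is a graded subring of $L\otimes_RR'$, since after adjoining the $q$-th roots of unity it is stable under multiplication of the $t_i$ by these roots. Its part $E_0$ of degree zero is the integral closure of $R$ in $L$.

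We fix notation for the local form of this situation. Suppose that $X\to W$ is \'etale outside a divisor $D$ with simple normal crossings, and let $w\in W$. Let $\sigma_1,\dots,\sigma_l$ be equations of the components of $D$ through $w$, and put
$$S=\cO_{W,w}^{\mathrm{sh}},\qquad S'=S[\tau_1,\dots,\tau_l]/(\tau_j^q-\sigma_j\mid 1\le j\le l),\qquad A_w=\cO_X\otimes_{\cO_W}S.$$
Then $S'$ is a strictly henselian regular local ring, graded by $(\ZZ/q\ZZ)^l$. Let $E_w$ be the integral closure of $S'$ in $L\otimes_K\Frac S'$. It is graded and contains $A_w$ in degree zero. By (A) it is a product of $e$ copies of $S'$ as an ungraded algebra.

We say that $(X\to W,D)$ is \emph{diagonal} if for every $w\in W$ there are a homogeneous $S'$-basis $\varepsilon_1,\dots,\varepsilon_e$ of $E_w$ and vectors $a_1,\dots,a_e\in\NN^l$ such that
$$A_w=\bigoplus_{i=1}^eS\,\tau^{a_i}\varepsilon_i .$$
The proof of Theorem \ref{main} rests on the following result.

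\begin{thm}\label{diag}
Let $X\to W$ be a cover and $\Delta\subsetneq W$ a closed subset. There are a regular modification $W'\to W$ and a divisor $D'$ on $W'$ with simple normal crossings, containing the inverse image of $\Delta$, such that the strict transform $X'\to W'$ is \'etale outside $D'$ and $(X'\to W',D')$ is diagonal.
\end{thm}

\begin{proof}
By (H) we may assume that $X\to W$ is \'etale outside a divisor $D\supseteq\Delta$ with simple normal crossings. Cover $W$ by finitely many nonempty affine open sets $\Spec R$ on which the components of $D$ are principal. For each of them let $R'$ and $E$ be as in (A), and let $\Spec A$ be the inverse image of $\Spec R$ in $X$.

The $R'$-module $E/AR'$ is graded and is killed by a power of $s_1\cdots s_k$. So each of its Fitting ideals $\mathfrak f$ is nonzero and is generated by homogeneous elements $h_1,\dots,h_r$. The powers $h_i^q$ lie in $R$. Extend the nonzero ideal $(h_1^q,\dots,h_r^q)$ of $R$ to an ideal of $\cO_W$. We obtain finitely many ideals in this way, and we apply (H) to them together with $\cO_W(-D)$. Let $W'\to W$ be the resulting regular modification and $D'$ the support of the resulting divisor. Then $X'\to W'$ is \'etale outside $D'$.

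Let $w\in W'$ be a point over $\Spec R$, and form $S$, $S'$, $A_w$, and $E_w$ for $(X'\to W',D')$.

\setcounter{claim}{0}
\begin{claim}
The Fitting ideals of the $S'$-module $E_w/A_wS'$ are principal.
\end{claim}

\begin{proof}[Proof of Claim 1]
In $S$ each $s_i$ is a unit times a monomial in the $\sigma_j$, and units of $S$ have $q$-th roots. Hence $R\to S$ extends to a homomorphism $R'\to S'$. The algebra $E\otimes_{R'}S'$ is finite and \'etale over $S'$ with generic fiber $L\otimes_K\Frac S'$, so it equals $E_w$. Since $A$ generates $A_w$ over $S$, we obtain
$$E_w/A_wS'=(E/AR')\otimes_{R'}S'.$$
The Fitting ideals in question are therefore the ideals $\mathfrak fS'=(h_1,\dots,h_r)S'$. By the choice of $W'$, one of the $h_i^q$ is nonzero and divides all the others in $S$. As $S'$ is normal, the same $h_i$ generates $\mathfrak fS'$.
\end{proof}

The maximal ideal of $S'$ is graded, so $E_w$ has a homogeneous basis $\varepsilon_1,\dots,\varepsilon_e$. Let $x_1,\dots,x_m$ generate $A_w$ over $S$ and write $x_j=\sum_if_{ij}\varepsilon_i$. The entry $f_{ij}$ is homogeneous of degree $-\deg\varepsilon_i$. By Claim 1 the minors of $(f_{ij})$ of any fixed size generate a principal ideal. In particular we may assume that $f_{11}\neq0$ divides all the entries.

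Replace $\varepsilon_1$ by $x_1/f_{11}$, and for $j\ge2$ replace $x_j$ by $x_j-(f_{1j}/f_{11})x_1$. The new basis is homogeneous. The new $x_j$ still generate $A_w$ over $S$, because $f_{1j}/f_{11}$ has degree zero and so lies in $S$. The matrix now has the form
$$\begin{pmatrix}f_{11}&0\\0&\Phi\end{pmatrix},$$
where $f_{11}$ divides the entries of $\Phi$. The ideal of its minors of size $r+1$ is $f_{11}$ times the ideal of minors of $\Phi$ of size $r$. So the latter ideal is principal, and we may repeat the operation with $\Phi$.

The matrix has rank $e$. After $e$ steps we thus have $x_i=d_i\varepsilon_i$ for $i\le e$, with $d_i\ne0$ homogeneous, and $x_j=0$ for $j>e$. A power of $\tau_1\cdots\tau_l$ kills $E_w/A_wS'$, so each $d_i$ is a homogeneous unit times a monomial $\tau^{a_i}$. We absorb the units into the $\varepsilon_i$.
\end{proof}

\begin{cor}\label{normalize}
Suppose that $(X\to W,D)$ is diagonal. Then $X$ is Cohen-Macaulay, and its normalization is a composite of blow-ups of Cohen-Macaulay schemes along ideals of socle type and height one.
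\end{cor}

\begin{proof}
Every $A_w$ is $S$-free, so $X$ is flat over $W$ and is Cohen-Macaulay. We apply Proposition \ref{chain} to $Y=X$, the pull-back of $D$, and $q=e!$. The numbers $v(D)$ are at most $e$, since the nonzero ones are ramification indices.

By Lemma \ref{check} (1) we may examine $\cA_n$ after base change to $S=\cO_{W,w}^{\mathrm{sh}}$. There $\cB=(E_w)_0$. Since $E_w$ is normal, $\cB_n$ is the part of degree zero of $(\tau_1\cdots\tau_l)^nE_w$. For each $i$ let $b_i\in\NN^l$ be the vector whose $j$-th entry is the least integer which is at least $n$ and is congruent modulo $q$ to the $j$-th entry of $a_i$. As $\tau^{a_i}\varepsilon_i$ has degree zero, we find
$$\cB_n=\bigoplus_{i=1}^eS\,\tau^{b_i}\varepsilon_i,\qquad
\cC_n=\bigoplus_{i=1}^e\,(S\tau^{a_i}+S\tau^{b_i})\,\varepsilon_i .$$
Each summand has rank one over $S$, so Lemma \ref{check} (2) applies.
\end{proof}

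\section{Proof of Theorem \ref{main}}

The normalization in Corollary \ref{normalize} has simplicial toric singularities. We shall check that their usual resolution (\cite{KKMS}, \cite[\S 2.6]{Fu}) can be carried out with ideals of socle type.

Let $X$ be a normal excellent scheme over $\QQ$ with a finite set of prime divisors, which we call its \emph{boundary}. Let $x\in X$ and let $E_1,\dots,E_k$ be the boundary divisors through $x$. A \emph{chart} at $x$ consists of a lattice $N$ of rank $k$ with dual $M$, a simplicial cone $\gamma\subseteq N\otimes\QQ$ of dimension $k$ with primitive generators $e_1,\dots,e_k$, and a regular morphism
$$\Spec\cO_{X,x}^{\mathrm{sh}}\to V_\gamma=\Spec\QQ[\gamma^\vee\cap M].$$
We require that $E_i$ and the invariant divisor of $V_\gamma$ attached to $e_i$ have the same inverse image in $\Spec\cO_{X,x}^{\mathrm{sh}}$ for every $i$. We call $X$ \emph{simplicial} if it has a chart at every point. In that case the following hold.

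\begin{enumerate}
\item[(a)] $X$ is Cohen-Macaulay, and each intersection of boundary divisors is normal with its reduced structure, because the same is true for $V_\gamma$. The finitely many connected components of these intersections are irreducible. We call them \emph{strata}.

\item[(b)] By faithful flatness, $\sum n_iE_i$ is Cartier at $x$ if and only if there is $u\in M$ with $\langle u,e_i\rangle=n_i$ for all $i$. So the lattice $N_x=N\subseteq\bigoplus\QQ e_i$ does not depend on the chart. We put $\mu(x)=[N_x:\bigoplus\ZZ e_i]$. Then $\mu(x)E_i$ is Cartier at $x$. If $\mu(x)=1$, then $X$ is regular at $x$ and the boundary has simple normal crossings there.

\item[(c)] Suppose that a regular morphism to a simplicial toric variety with lattice $N$ sends a point $z$ into the orbit of a cone $\delta$. The open set $V_\delta$ is the product of a torus and the toric variety of $\delta$ in the lattice $N\cap\QQ\delta$. Projecting to the second factor gives a regular morphism from the strict henselization at $z$. In particular, if $z$ is a generization of $x$ lying on exactly $E_1,\dots,E_g$, then
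$$N_z=N_x\cap(\QQ e_1+\cdots+\QQ e_g).$$
Thus $\mu(x)$ is the value of $\mu$ at the generic point of the smallest stratum through $x$, and $\mu$ is bounded.
\end{enumerate}

\begin{lem}\label{simp}
Let $X\to W$ be a cover which is \'etale outside a divisor $D$ with simple normal crossings. Then the normalization $\overline X$ is simplicial, the boundary consisting of the components of the inverse image of $D$.
\end{lem}

\begin{proof}
Let $x\in\overline X$ lie over $w$, and use the notation of Section 2. The algebra $L\otimes_K\Frac S$ splits over $\Frac S'$. So $\cO_{\overline X,x}^{\mathrm{sh}}$ is the integral closure of $S$ in a field between $\Frac S$ and $\Frac S'$. By Kummer theory there is a group $M$ with $q\ZZ^l\subseteq M\subseteq\ZZ^l$ such that
$$\cO_{\overline X,x}^{\mathrm{sh}}=S\otimes_{\QQ[\sigma_1,\dots,\sigma_l]}\QQ[\tau^a\mid a\in M\cap\NN^l].$$
The completion $\widehat S$ is a power series ring over a field of characteristic zero, with $\sigma_1,\dots,\sigma_l$ among its variables. Hence $\QQ[\sigma_1,\dots,\sigma_l]\to\widehat S$ is regular, and so is $\QQ[\sigma_1,\dots,\sigma_l]\to S$. By base change we get a regular morphism
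$$\Spec\cO_{\overline X,x}^{\mathrm{sh}}\to\Spec\QQ[M\cap\NN^l].$$
The inverse image of the $j$-th invariant divisor is normal and local, hence irreducible, and it is the zero set of $\sigma_j$. So exactly one boundary divisor through $x$ lies over the $j$-th component of $D$, and the morphism is a chart.
\end{proof}

\begin{thm}\label{toric}
Let $X$ be simplicial. There is a composite $X'\to X$ of blow-ups of Cohen-Macaulay schemes along ideals of socle type, such that $X'$ is regular and the inverse image of the boundary is a divisor with simple normal crossings.
\end{thm}

\begin{proof}
Let $\mu$ be the maximum of the $\mu(x)$. We use induction on $\mu$ and, for fixed $\mu$, on the number of strata whose generic point has the value $\mu$. If $\mu=1$, we are done by (b).

Suppose that $\mu>1$ and choose $x$ with $\mu(x)=\mu$. After renumbering, $N_x$ contains a primitive vector
$$\rho=c_1e_1+\cdots+c_ge_g,\qquad 0<c_i<1,\quad g\geq2.$$
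Let $Z$ be the component of $E_1\cap\cdots\cap E_g$ containing $x$. Applying (c) to the generic point of $Z$, we see that $\rho$ is a primitive vector of $N_y$ for every $y\in Z$.

Choose an integer $m>0$ such that every $m_i=m/c_i$ is an integer divisible by $\mu!$. Then $m_iE_i$ is a Cartier divisor. Let $\cQ$ be the ideal which equals $\sum_{i=1}^g\cO_X(-m_iE_i)$ near $Z$ and $\cO_X$ outside $Z$. Along $Z$ it is locally generated by a regular sequence, so it is of socle type. Let $Y$ be the blow-up of $X$ along $\cQ$, and $D$ the exceptional divisor. Then $Y$ is reduced and Cohen-Macaulay, and $Y\setminus D$ is normal.

Let $y\in Z$, and let $U=\Spec\cO_{X,y}^{\mathrm{sh}}\to V_\gamma$ be a chart, with generators $e_1,\dots,e_k$. On $U$ the ideal $\cQ$ is extended from the monomial ideal $(\chi^{u_1},\dots,\chi^{u_g})$, where $\langle u_i,e_j\rangle=m_i\delta_{ij}$. Let $Y_0$ be the blow-up of $V_\gamma$ along this monomial ideal. By flatness
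$$Y\times_XU=Y_0\times_{V_\gamma}U,$$
and the projections of this scheme to $Y$ and to $Y_0$ are regular morphisms. The variety $Y_0$ is covered by the spectra of the rings $\QQ[\Sigma_j]$ for $1\le j\le g$, where
$$\Sigma_j=(\gamma^\vee\cap M)+\sum_{i=1}^g\NN(u_i-u_j).$$
The cone dual to $\Sigma_j$ is
$$\gamma_j=\Big\{\sum_{i=1}^k w_ie_i\in\gamma\ \Big|\ w_j/c_j\le w_i/c_i\text{ for all }i\le g\Big\}.$$
It is the simplicial cone generated by $\rho$ and the $e_i$ with $i\neq j$.

\setcounter{claim}{0}
\begin{claim}
The normalization $\overline Y\to Y$ is a composite of blow-ups of Cohen-Macaulay schemes along ideals of socle type and height one.
\end{claim}

\begin{proof}[Proof of Claim 1]
We apply Proposition \ref{chain} to $Y$ and $D$ with $q$ large. By Lemma \ref{check} (1) it is enough to prove that the algebras $\cA_n$ attached to $\Spec\QQ[\Sigma_j]$ are maximal Cohen-Macaulay modules. This is the argument of \cite{GSW} for simplicial semigroups.

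Choose a nonzero element of $\Sigma_j$ on each of the $k$ extremal rays of $\gamma_j^\vee$. The corresponding monomials generate a polynomial ring $S$, over which the Cohen-Macaulay domain $\QQ[\Sigma_j]$ is finite and flat. The algebra $\cC_n$ is spanned by monomials. Sorting them by their classes modulo the lattice generated by the chosen elements, we write $\cC_n$ as a direct sum of $S$-modules of rank one. Now use Lemma \ref{check} (2).
\end{proof}

\begin{claim}
$\overline Y$ is simplicial with respect to the inverse image of the boundary, and $\mu(y')<\mu$ for every $y'\in\overline Y$ over $Z$.
\end{claim}

\begin{proof}[Proof of Claim 2]
Nothing changes outside $Z$. For $y\in Z$ as above, $\overline Y\times_XU$ has a regular morphism to the toric variety with maximal cones $\gamma_1,\dots,\gamma_g$. The strict transform of $E_i$ is the inverse image of the invariant divisor attached to $e_i$, and the reduced exceptional locus is that of the divisor attached to $\rho$. In particular the reduced exceptional locus is normal, so its components are disjoint. Therefore (c) gives a chart at every point $y'$ over $y$, whose cone is a face of some $\gamma_j$. The primitive generators of $\gamma_j$ span a sublattice of index $c_j\mu(y)$ in $N_y$. Hence $\mu(y')\le c_j\mu(y)<\mu$.
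\end{proof}

By Claim 2, every stratum of $\overline Y$ with value $\mu$ is the strict transform of a stratum of $X$ with value $\mu$ which is not contained in $Z$. The smallest stratum through $x$ has value $\mu$ and is contained in $Z$. So the number of strata with value $\mu$ has dropped, and the induction hypothesis applies to $\overline Y$.
\end{proof}

We can now prove a form of the main theorem without the Cohen-Macaulay hypothesis.

\begin{thm}\label{general}
Let $X$ be a reduced equidimensional scheme, which is either quasi-projective over a field of characteristic zero or the spectrum of a complete local ring containing $\QQ$. Let $\cJ\subseteq\cO_X$ be an ideal with nowhere dense zero set. There is a sequence of blow-ups
$$X_n\to\cdots\to X_m\to\cdots\to X_0=X$$
with centers $\cI_i\subseteq\cO_{X_i}$, which has the following properties.
\begin{enumerate}
\item[{\rm (1)}] For $i<m$ the ideal $\cI_i$ is generated, at each point of its zero set, by a nonempty subsystem of parameters.
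\item[{\rm (2)}] For $m\le i<n$ the scheme $X_i$ is Cohen-Macaulay and $\cI_i$ is of socle type.
\item[{\rm (3)}] $X_n$ is regular and $\cJ\cO_{X_n}$ defines a divisor whose support has simple normal crossings.
\end{enumerate}
\end{thm}

\begin{proof}
The assertion passes to open subschemes. So in the quasi-projective case we may replace $X$ by its reduced closure in a projective space, and $\cJ$ by an extension to this closure. By Noether normalization, or by Cohen's theorem in the complete case, there is then a cover $\pi:X\to W$, where $W$ is a projective space or the spectrum of a power series ring over a field.

Let $P$ be the blow-up of $X$ along $\cJ$. By the flattening theorem \cite[I, 5.2.2]{RG}, there is a nonzero ideal $\mathcal K\subseteq\cO_W$ such that the strict transform $P_1$ of $P$ is flat over the blow-up $W_1$ of $W$ along $\mathcal K$. Being proper, flat, and generically finite, $P_1\to W_1$ is finite. Consequently, if $W'\to W$ is a regular modification on which $\mathcal K$ is invertible, then the normalization of $W'$ in $L$ maps to $P$ over $X$, and $\cJ$ becomes invertible on it.

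First use (H) to make $\mathcal K$ invertible, and then apply Theorem \ref{diag}. We obtain a regular modification $W'\to W$ and a divisor $D'$, containing the inverse image of $\pi(\mathrm V(\cJ))$, such that $(X'\to W',D')$ is diagonal. The successive strict transforms of $X$ form a sequence $X'=X_m\to\cdots\to X_0$ with property (1).

Corollary \ref{normalize} continues this sequence to the normalization of $X_m$. This normalization is simplicial by Lemma \ref{simp}, so Theorem \ref{toric} continues the sequence to a regular scheme $X_n$. These steps have property (2). The ideal $\cJ\cO_{X_n}$ is invertible, and its zero set lies in the inverse image of $D'$, which has simple normal crossings. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sequence of Theorem \ref{general}. All the $X_i$ are reduced, being successive blow-ups of a reduced scheme. Suppose that $i<m$ and that $X_i$ is Cohen-Macaulay. Then $\cI_i$ is locally generated by a regular sequence along its zero set, so it is of socle type, and $X_{i+1}$ is Cohen-Macaulay by Proposition \ref{good}. Assertions (1), (2), and (3) follow by induction on $i$. The last assertion is Proposition \ref{good}.
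\end{proof}

\begin{cor}
Let $X$ and $X'$ be projective Cohen-Macaulay varieties over an algebraically closed field of characteristic zero. Every birational map from $X$ to $X'$ is a composite of blow-ups along ideals of socle type and inverses of such blow-ups, all the intermediate varieties being projective and Cohen-Macaulay.
\end{cor}

\begin{proof}
By Theorem \ref{main} we may assume that $X$ and $X'$ are smooth. By \cite{AKMW} the map is then a composite of blow-ups and blow-downs of smooth projective varieties along smooth centers. The ideals of such centers are locally complete intersections.
\end{proof}

\section{Examples}

In this section $k$ is an algebraically closed field of characteristic zero. The first example shows why the usual operations do not prove Theorem \ref{main}.

\begin{ex}\label{fail}
\begin{enumerate}
\item[(1)] Let $C=k[t^4,t^5,t^{11}]$. The surface $\Spec C[w]$ is Cohen-Macaulay, but its blow-up at the origin is not.
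\item[(2)] There is a hypersurface of dimension three whose normalization is not Cohen-Macaulay. So the blow-ups of Theorem \ref{diag} cannot simply be left out before normalizing.
\item[(3)] A singular scheme is never resolved by blowing up regular sequences alone.
\end{enumerate}
\end{ex}

\begin{proof}
(1) Put $\mathfrak n=(t^4,t^5,t^{11})\subseteq C$. One chart of the blow-up is $C[w,\mathfrak n/w]$, whose quotient by $w$ is $\rmG(\mathfrak n)$. The latter has depth zero, because $t^{11}\notin\mathfrak n^2$ and $t^{11}\mathfrak n\subseteq\mathfrak n^3$.

(2) Let $B$ be the section ring of an ample line bundle on an abelian surface. It is normal but not Cohen-Macaulay. Let $S\subseteq B$ be a Noether normalization and let $z\in B$ generate $\Frac B$ over $\Frac S$. Then $S[z]$ is a hypersurface with normalization $B$.

(3) Let $a_1,\dots,a_g$ be a regular sequence in a local ring $(A,\m)$. One local ring of the blow-up is the quotient of $A[T_2,\dots,T_g]_{(\m,T_2,\dots,T_g)}$ by the regular sequence $a_i-a_1T_i$ $(2\le i\le g)$. If this quotient is regular, so is $A$.
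\end{proof}

In the next example the construction can be followed by hand. The centers of height one turn out to be links of prime ideals, as in Theorem \ref{cpv}.

\begin{ex}
Let $f(x,y)$ be a form of degree $e\geq2$ without multiple factors and let $X=\Spec k[x,y,z]/(z^e-f)$. Then $X$ is resolved by the blow-up of $(x,y)$, followed by $e-1$ blow-ups of ideals which are locally of the form $(a):\p$, where $\p$ is a prime ideal of height one with regular quotient.
\end{ex}

\begin{proof}
By symmetry we consider only the chart $y=xt$ of the first blow-up. Put $S=k[x,t]$ and $u=z/x$. The ring of this chart is $\bigoplus_{i=0}^{e-1}Sx^iu^i$, and its normalization is the regular ring $B=S[u]/(u^e-f(1,t))$. With $D=\mathrm V(x)$ and $q=1$ we have $\cB_n=x^nB$ and
$$\cA_n=\bigoplus_{i=0}^{e-1}S\,x^{\min\{i,n\}}u^i\qquad(0\le n\le e-1).$$
These are $S$-free, so the proof of Proposition \ref{chain} applies.

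Let $0\le n\le e-2$. The radical of $x\cA_{n+1}$ is $\p=\cA_{n+1}\cap xB$, and $\cA_{n+1}/\p=k[t]$. The module $\cA_{n+1}:\p$, formed in $\Frac B$, is graded by $\ZZ/e\ZZ$ and lies between $\cA_n$ and $x^{-1}\cA_{n+1}$. These two modules agree in degrees $i\ge n+1$. For $i\le n$ and $c\in S$, the product of $cx^{i-1}u^i$ with $xu\in\p$ lies in $\cA_{n+1}$ only if $x$ divides $c$. Hence $\cA_{n+1}:\p=\cA_n$, and the center $x\cA_n$ equals $(x):\p$.
\end{proof}

The Rees algebra of a center of height one is in general not Cohen-Macaulay, so one would like to use only centers of height at least two. This is possible only for special singularities, even if the condition on the socle is dropped.

\begin{prop}\label{obstruction}
Let $X$ be a Cohen-Macaulay variety over $k$. Suppose that $X$ has a resolution $X_n\to\cdots\to X_0=X$ by blow-ups whose centers locally satisfy the hypotheses of Proposition \ref{good} with $g\geq2$. Then $X$ has rational singularities, and every exceptional prime divisor of every resolution of $X$ is uniruled.
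\end{prop}

\begin{proof}
By Proposition \ref{good} all the $X_i$ and the Rees algebras of all the centers are Cohen-Macaulay. By \cite[Theorem 4.1]{L2}, each step $f:X_{i+1}\to X_i$ satisfies $\mathbf Rf_*\cO_{X_{i+1}}=\cO_{X_i}$. So $X$ has rational singularities.

Let $F$ be an exceptional prime divisor of some resolution. If its center on the smooth variety $X_n$ is not a divisor, then $F$ is ruled by \cite{Ab}. Otherwise let $X_{i+1}$ be the first member of the sequence on which the center of $F$ is a divisor $F'$. The later centers have height at least two, so $F$ is birational to $F'$.

The generic point of $F'$ lies over a point $z$ of the $i$-th center. Put $A=\cO_{X_i,z}$, and let $I$, $Q$, and $g$ be as in Proposition \ref{good}. Since $I^2=QI$, the fiber cone $\rmF(I)$ is generated in degrees $0$ and $1$ as a module over $k(z)[T_1,\dots,T_g]$. This gives a finite morphism $\varphi:\Proj\rmF(I)\to\PP^{g-1}_{k(z)}$. The fiber $F'_z$ has dimension $\dim A-1\geq g-1$, and hence has dimension exactly $g-1$.

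Extend scalars to any algebraically closed field containing $k(z)$. By Krull's height theorem, every closed point of $F'_z$ lies on an integral curve $\Gamma\subseteq F'_z$ which $\varphi$ maps onto a line. On this line $\varphi_*\cO_\Gamma$ is a quotient of $\cO\oplus\cO(-1)^r$ for some $r$. Thus $\rmH^1(\Gamma,\cO_\Gamma)=0$, and $\Gamma\cong\PP^1$. So the geometric generic fiber of $F'$ over its image is covered by rational curves, and $F'$ is uniruled.
\end{proof}

\begin{ex}
Let $H$ be an ample divisor on an Enriques surface $V$ and put $A=\bigoplus_{n\ge0}\rmH^0(V,nH)$. Then $A$ is a three-dimensional Cohen-Macaulay ring with rational singularities, but every resolution of $\Spec A$ by ideals of socle type uses a center of height one.
\end{ex}

\begin{proof}
The canonical divisor of $V$ is numerically trivial and $\rmH^1(V,\cO_V)=\rmH^2(V,\cO_V)=0$. By Kodaira's vanishing theorem, $\rmH^1(V,nH)=0$ for all $n\in\ZZ$ and $\rmH^2(V,nH)=0$ for all $n\geq0$. So $A$ is Cohen-Macaulay and has rational singularities. The standard resolution of the cone has exceptional divisor $V$, which is not uniruled. Now apply Proposition \ref{obstruction}.
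\end{proof}

\end{document}
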